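\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\prodasm}[1]{\mathcal{A}[#1]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newcommand{\halo}[3]{%
  \fill[#3] (#1-1.5,#2-.5) rectangle (#1+1.5,#2+.5);
  \fill[#3] (#1-.5,#2-1.5) rectangle (#1+.5,#2+1.5);}
\newcommand{\unitbox}[2]{%
  \draw[fill=white] (#1-.5,#2-.5) rectangle (#1+.5,#2+.5);}
\newcommand{\drawarms}[2]{%
  \foreach \x in {1,...,#1}{\halo{\x}{3}{red!25}}
  \foreach \y in {1,2}{\halo{#1}{\y}{red!25}}
  \foreach \x in {1,...,#2}{\halo{\x}{-3}{blue!25}}
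  \foreach \y in {-1,-2}{\halo{#2}{\y}{blue!25}}
  \foreach \y in {-3,...,3}{\halo{0}{\y}{black!25}}
  \foreach \y in {-3,...,3}{\unitbox{0}{\y}}
  \foreach \x in {1,...,#1}{\unitbox{\x}{3}}
  \foreach \y in {1,2}{\unitbox{#1}{\y}}
  \foreach \x in {1,...,#2}{\unitbox{\x}{-3}}
  \foreach \y in {-1,-2}{\unitbox{#2}{\y}}
  \node at (0,0) {\scriptsize $s$};}

\title{A short proof that noncooperative tile assembly\\ cannot simulate cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-5ex}

\begin{abstract}
Meunier, Patitz, Summers, Theyssier, Winslow and Woods showed that no tile set, in two or three dimensions, is intrinsically universal at temperature~1 for the abstract Tile Assembly Model. We give a one-page proof of their theorem. Where the original argument pumps an assembly by means of the window movie lemma, ours takes two paths of tiles that agree near the seed and exchanges pieces of them, leaving every tile where it was. The proof is the same in both dimensions, and it makes no use of the simulator's dynamics or terminal assemblies.
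\end{abstract}

\section{Introduction}

In algorithmic self-assembly, small components stick together by local rules, and the rules are chosen so that the growth carries out a program. The standard setting is Winfree's abstract Tile Assembly Model (aTAM)~\cite{Winfree}, in which square tiles join a seeded assembly one at a time. A parameter called the temperature sets the total glue strength needed to attach. At temperature~2 a tile can be made to wait for two neighbors, which is known as \emph{cooperation}. At temperature~1 a single matching glue always suffices, and growth is \emph{noncooperative}.

One can measure the value of cooperation by asking which systems can imitate which others, with a block of tiles standing for a single tile. At temperature~2 there is an \emph{intrinsically universal} tile set, one that imitates every aTAM system when given a suitable seed~\cite{IUSA}. Meunier, Patitz, Summers, Theyssier, Winslow and Woods~\cite{MPSTWW} proved that there is none at temperature~1. This remains so in three dimensions, where noncooperative systems can run Turing machines~\cite{CFS}. The purpose of this paper is to give a simpler proof of that separation.

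\subsection{Results}

We prove the strongest form of the separation stated in~\cite{MPSTWW}. Definitions are in Section~\ref{sec:prelims} and the proof is in Section~\ref{sec:proof}.

\begin{theorem}[Meunier et al.~\cite{MPSTWW}]\label{thm:main}
There is a locally consistent 2D tile assembly system $\calT$ at temperature~2 such that no temperature-1 system, in 2D or in 3D, simulates $\calT$.
\end{theorem}

The simulator's tile set, seed, scale and representation function are all allowed to depend on $\calT$. A universal tile set would in particular provide a simulator for $\calT$, so the main theorem of~\cite{MPSTWW} and its variants follow at once.

\begin{corollary}[Meunier et al.~\cite{MPSTWW}]\label{cor:main}
No 2D or 3D tile set is intrinsically universal at temperature~1 for the class of all aTAM systems, or even for the class of locally consistent ones.
\end{corollary}

\subsection{Key technical ideas}

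The system $\calT$ is that of~\cite{MPSTWW}, less its last tile. It grows two arms of arbitrary lengths, and if the lengths are equal the arms cooperate to place a keystone, followed by a flag. We also take from~\cite{MPSTWW} the plan of stopping the simulator just as it gets through the keystone, and then making the arms unequal so that it has a tile in a forbidden place.

The difference lies in how the arms are made unequal. The original proof shortens one arm of one assembly. For this it proves the window movie lemma, by an algorithm that merges two assembly sequences, and strengthens the lemma to ignore glues that form no bond. It then threads a cut between the bonds of the keystone region, reshapes the cut so that it matches a translate of itself, splices, and treats two cases according to what the next tile does.

We instead compare \emph{two} assemblies, with different arm lengths, in one fixed finite region around the seed. Nothing has to be translated, so no cut is needed at the keystone. We also keep only one path from each assembly. A path is already ordered, so there are no assembly sequences to merge: the splice is a substitution of subwords, and it is valid because the two arms lie far apart.

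\subsection{Prior work on noncooperative binding}

The window movie lemma has remained the tool for separations of this kind. Hader and Patitz~\cite{HP} apply it to a different system to show that geometric hindrance cannot simulate cooperation, and Becker, Drake, Patitz and Smith~\cite{BDPS} recently invoked it for a variant of the two-armed system. That system has also been used against duples~\cite{HPRS} and negative glues~\cite{HPR}. Becker and Meunier~\cite{BM} generalize the lemma, while Meunier and Regnault~\cite{MR} and Furcy, Summers and Wendlandt~\cite{FSW} specialize it to paths. Our exchange step is an elementary relative of these path versions, and we verify it directly. The underlying idea goes back to crossing sequences~\cite{Hennie}.

\subsection{Prior work on intrinsic universality}

Intrinsic universality came to tile assembly from cellular automata, first for locally consistent systems~\cite{USA} and then for the whole aTAM~\cite{IUSA}; see~\cite{Woods} for a survey. Meunier and Woods~\cite{MW} proved that in 2D no temperature-1 tile set is universal even for temperature-1 systems. That implies the 2D non-universality for the whole aTAM, but by a much longer argument that depends on planarity. For cellular automata, communication complexity is an established obstacle to intrinsic universality~\cite{GMRT}. Our proof is in the same spirit: it is the fooling-set argument for equality~\cite{KN}, with the arms as the two players and the region around the seed as their channel.

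\section{Preliminaries}\label{sec:prelims}

Let $d\in\{2,3\}$. We identify $\Z^2$ with the plane $z=0$ of $\Z^3$, and \emph{row $j$} is the set of points with $y=j$. Distances are $\ell_1$ distances, and $N(X)$ is the set of points of $\Z^d$ at distance at most $1$ from $X$.

\subsection{The abstract Tile Assembly Model}

A \emph{tile type} is a unit square or cube with a \emph{glue} on each side, consisting of a label and a nonnegative integer strength. A \emph{tile} is a tile type together with a position in $\Z^d$. Adjacent tiles are \emph{bound} if their facing glues are equal and have positive strength. An \emph{assembly} $\alpha$ is a nonempty set of tiles at distinct positions, whose set of positions $\dom\alpha$ is connected. It is \emph{$\tau$-stable} if any division of it into two nonempty parts breaks bonds of total strength at least $\tau$.

A \emph{tile assembly system} $\calT=(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a finite $\tau$-stable \emph{seed} $\sigma$, and a \emph{temperature} $\tau\geq 1$. A tile may attach at a vacant position if the bonds it would form have total strength at least $\tau$. The assemblies obtained from $\sigma$ by finitely or infinitely many attachments are \emph{producible}, and they form the set $\prodasm{\calT}$. A temperature-2 system is \emph{locally consistent}~\cite{USA} if tiles always attach with total strength exactly~2, and in no producible assembly does a glue of positive strength face a different glue.

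\subsection{Simulation}

Let $\calU=(U,\sigma,\tau)$ be a $d$-dimensional system, let $\calT$ be a 2D system, and fix a \emph{scale} $m\geq1$. For $v\in\Z^d$, \emph{block $v$} is the set $mv+\{0,\dots,m-1\}^d$. Adjacent positions belong to equal or adjacent blocks. A tile of $\calU$ \emph{lies over} a set $X\subseteq\Z^d$ if its position is in block $v$ for some $v\in X$.

A \emph{representation function} $R$ is a partial map from the possible contents of a block to the tile types of $\calT$. An empty block represents nothing, and $R$ is \emph{monotone}: once a block represents a tile type, adding tiles to the block does not change that type. Applying $R$ to every block of an assembly $\alpha$ gives its image $R^*(\alpha)$. If $\calU$ \emph{simulates} $\calT$ under $R$ in the sense of~\cite{MPSTWW}, then the following two conditions hold.\footnote{They are conditions 1 and 3 of ``equivalent productions'' in~\cite{MPSTWW}. That paper exempts from (F) an assembly contained in block $0$. The exemption adds nothing here, since our $\calT$ has its seed at the origin. When $d=3$ we regard $\calT$ as growing in the plane $z=0$, as in~\cite{BM}, so (F) also admits the blocks directly above and below a represented tile.}
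\begin{itemize}
\item[(P)] \emph{Same productions:} $\{R^*(\alpha) : \alpha\in\prodasm{\calU}\}=\prodasm{\calT}$.
\item[(F)] \emph{Limited fuzz:} every tile of every $\alpha\in\prodasm{\calU}$ lies over $N(\dom R^*(\alpha))$.
\end{itemize}
The full definition has further conditions, on terminal assemblies and on dynamics, which we do not need. A tile set $U$ is \emph{intrinsically universal at temperature~$\tau$} for a class of systems if from each $\calT$ in the class one can compute $\sigma$, $m$ and $R$ such that $(U,\sigma,\tau)$ simulates $\calT$ under $R$.

\section{Temperature 1 cannot simulate cooperation}\label{sec:proof}

We prove Theorem~\ref{thm:main} in the following form.

\begin{restated}
Let $\calT$ be the locally consistent system of Section~\ref{sec:system}. For $d\in\{2,3\}$, no $d$-dimensional temperature-1 system satisfies \emph{(P)} and \emph{(F)} with respect to $\calT$, at any scale or under any representation function.
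\end{restated}

\subsection{Proof overview}

For each arm length $n$, follow a path of simulator tiles from the seed to the flag. The path may go up and down both arms many times, but at some point it must leave the neighborhood of one arm at the far end. We cut it off at the first such point. Until then it changes arms only near the seed, where it has finitely many possible behaviors. So two lengths $n\neq k$ give the same behavior there, and we may combine the top pieces of one path with the bottom pieces of the other. The new path still leaves the end of an arm, although there is now no keystone to permit this (Figure~\ref{fig:arms}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.4cm,y=0.4cm]
  \drawarms{8}{8}
  \unitbox{8}{0}\unitbox{9}{0}
  \node at (8,0) {\scriptsize $\kappa$};
  \node at (9,0) {\scriptsize $f$};
  \node at (-2.4,0) {$H$};
  \node at (4,5.4) {$N(A_n^+)$};
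  \node at (4,-5.4) {$N(A_n^-)$};
  \begin{scope}[shift={(16,0)}]
    \drawarms{8}{4}
    \fill (9,0) circle (2pt);
    \node[right] at (9,0) {$e_n$};
    \node at (-2.4,0) {$H$};
    \node at (4,5.4) {$N(A_n^+)$};
    \node at (3,-5.4) {$N(A_k^-)$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the assembly $\gamma_n$ for $n=8$, with the hub (gray) and the two sleeves (red and blue). Right: after the exchange, with $k=4$, condition (F) confines the simulator to the union of the three regions. The tile $e_n$, shown in one possible block, is outside it.}
\label{fig:arms}
\end{figure}

\subsection{Paths}

A \emph{path} is a finite sequence of tiles at distinct positions, each bound to the next. Any two tiles of a producible assembly are joined by a path within it, because the assembly is stable. The following standard fact is our only use of temperature~1.

\begin{lemma}\label{lem:path}
Let $\calU=(U,\sigma,1)$. If a path $Q$ begins with a tile of $\sigma$ and agrees with $\sigma$ at all positions they share, then $\sigma\cup Q\in\prodasm{\calU}$.
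\end{lemma}

\begin{proof}
Attach the tiles of $Q$ in order, skipping those of $\sigma$. Each finds its position vacant and binds to its predecessor.
\end{proof}

\subsection{The simulated system}\label{sec:system}

The system $\calT$ has temperature~2, and its seed is a tile of type $s$ at the origin. Its tile types are the ten in the table, together with a mirror image of each of the seven that carry a superscript. The mirror image exchanges north with south and $+$ with $-$. Glues $7^+$ and $7^-$ have strength~1, the other listed glues have strength~2, and blank sides have strength~0.
\[
\begin{array}{l|c|ccc|c|ccc|cc}
 & s & a_1^+ & a_2^+ & a_3^+ & b^+ & c_3^+ & c_2^+ & c_1^+ & \kappa & f\\ \hline
\text{north} & 1^+ & 2^+ & 3^+ &     &     &     & 5^+ & 6^+ & 7^+ &   \\
\text{south} & 1^- & 1^+ & 2^+ & 3^+ &     & 5^+ & 6^+ & 7^+ & 7^- &   \\
\text{west}  &     &     &     &     & 4^+ & 4^+ &     &     &     & 8 \\
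\text{east}  &     &     &     & 4^+ & 4^+ &     &     &     & 8   &
\end{array}
\]
The seed and the $a$ tiles fill the column $C=\{0\}\times\{-3,\dots,3\}$. From each end of $C$ an arm of $b$ tiles runs east. In any column $n\geq1$ the arm may turn toward row~0 by placing its three $c$ tiles, and it then occupies
\[
A_n^\pm=\{(1,\pm3),(2,\pm3),\dots,(n,\pm3),\ (n,\pm2),\ (n,\pm1)\}.
\]
If both arms turn in column $n$, and only then, the \emph{keystone} $\kappa$ can attach at $(n,0)$, followed by the \emph{flag} $f$ at $(n+1,0)$. We call the resulting assembly $\gamma_n$. No other growth is possible. Every attachment has strength exactly~2, and every glue of positive strength faces either its match or a vacancy, so $\calT$ is locally consistent.

\begin{lemma}\label{lem:arms}
Suppose $|n-k|\geq2$.
\begin{enumerate}
\item[(a)] $\dist(A_n^+,A_k^-)\geq4$.
\item[(b)] Let $\gamma\in\prodasm{\calT}$. If its tiles in row $3$ all belong to $\gamma_n$ and its tiles in row $-3$ all belong to $\gamma_k$, then $\dom\gamma\subseteq C\cup A_n^+\cup A_k^-$.
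\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a point of each arm. If either is in row $\pm3$, they differ by at least $4$ in $y$. Otherwise they differ by at least $2$ in both $x$ and $y$.

(b) The top arm of $\gamma$ cannot pass column $n$ or turn in any other column, and the same holds for the bottom arm and column $k$. As $n\neq k$, there is no keystone or flag.
\end{proof}

\subsection{An invalid assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\calU=(U,\sigma,1)$ satisfies (P) and (F) at scale $m$ under $R$. Call the finite set $H=N(C)$ the \emph{hub}, and call $N(A_n^+)$ and $N(A_n^-)$ the \emph{sleeves}. The two sleeves meet only at $(n,0)$, and neither contains $(n+1,0)$.

\medskip\noindent\textbf{Step 1: one path for each length.}
Let $n\geq4$ be even. By (P) there is $\alpha_n\in\prodasm{\calU}$ with $R^*(\alpha_n)=\gamma_n$. Also by (P), $R^*(\sigma)$ contains the seed of $\calT$, so $\sigma$ has a tile in block $0$. Choose a path in $\alpha_n$ from that tile to a tile in the flag's block $(n+1,0)$.

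The tiles of the path that lie over $H$ are its \emph{hub tiles}, and an \emph{excursion} is a maximal run of consecutive tiles that are not hub tiles. The first tile of an excursion follows a hub tile, so its block has $x\leq2$ and is neither equal nor adjacent to that of the keystone or flag. By (F) it therefore lies over a sleeve, and over only one. Give the excursion the sign, $+$ or $-$, of that sleeve.

A tile of an excursion \emph{escapes} if it does not lie over the sleeve in which the excursion began. The last tile of the path escapes. Let $e_n$ be the first tile that escapes, and let $P_n$ be the part of the path up to and including $e_n$. The predecessor of $e_n$ is in the same excursion and does not escape. Hence:
\begin{equation}\label{eq:close}
\parbox{0.82\textwidth}{in an excursion of $P_n$ with sign $\pm$, the block of each tile is within distance~$1$ of $A_n^\pm$, except for that of $e_n$, which is at distance exactly~$2$.}
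\end{equation}

\noindent\textbf{Step 2: two paths agree in the hub.}
Turn $P_n$ into a word $w_n$ by keeping its hub tiles, with their positions and types, and replacing each excursion by its sign. The path repeats no position and each sign follows a hub tile, so $w_n$ has length at most $2m^d|H|$. Its letters come from a finite alphabet that does not depend on $n$. Thus $w_n=w_k$ for two distinct even numbers $n,k\geq4$. This common word ends with a sign. We take the sign to be $+$; otherwise exchange top and bottom in what follows.

\medskip\noindent\textbf{Step 3: the exchange.}
Let $Q$ be obtained from $P_n$ by replacing each $-$ excursion with the corresponding $-$ excursion of $P_k$. Since $e_n$ and $e_k$ belong to $+$ excursions, $Q$ contains $e_n$, and $e_k$ is not among the inserted tiles. By~\eqref{eq:close}, $Q$ consists of
\begin{itemize}
\item hub tiles, which are common to $P_n$ and $P_k$;
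\item $+$ excursions of $P_n$, in blocks outside $H$ and within distance $2$ of $A_n^+$;
\item $-$ excursions of $P_k$, in blocks outside $H$ and within distance $1$ of $A_k^-$.
\end{itemize}
By Lemma~\ref{lem:arms}(a), no block contains tiles of two of these kinds. The tiles of each kind come from a single path, so $Q$ repeats no position. Consecutive tiles of $Q$ are consecutive in $P_n$ or in $P_k$, so they are bound. Every tile of $Q$ belongs to $\alpha_n$ or $\alpha_k$, both of which contain $\sigma$, so $Q$ agrees with $\sigma$. By Lemma~\ref{lem:path}, $\beta=\sigma\cup Q$ is producible.

The $-$ excursions lie over rows $y\leq0$, so all tiles of $\beta$ over row $3$ belong to $\alpha_n$. The $+$ excursions lie over rows $y\geq-1$, so all tiles of $\beta$ over row $-3$ belong to $\alpha_k$. By (P) and the monotonicity of $R$, Lemma~\ref{lem:arms}(b) applies to $R^*(\beta)$. Condition (F) then says that every tile of $\beta$ lies over
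\[
H\cup N(A_n^+)\cup N(A_k^-).
\]
But the block of $e_n$ is outside $H$ and at distance $2$ from $A_n^+$, and therefore, by Lemma~\ref{lem:arms}(a), at distance at least $2$ from $A_k^-$. This is a contradiction.
\end{proof}

\end{document}
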